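\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bp}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\Span}[1]{\langle #1\rangle}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Gr}{Gr}

\title{Quadratic Gr\"obner Bases: General Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the ideal of $s$ general points spanning $\bp^n$, $n\ge 2$, has a Gr\"obner basis of quadrics. This happens exactly when $2s\le 5n-2$, with the single exception of nine points in $\bp^4$.
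\end{abstract}

\maketitle

\section{Introduction}

The quadrics through a finite set of points have been studied at least since Castelnuovo, who found that many points lying on many quadrics must lie on a rational normal curve. In this paper we prove a statement of the same kind in which the hypothesis concerns Gr\"obner bases, and we use it to decide which sets of general points have a Gr\"obner basis of quadrics.

Let $X\subset\bp^n$ be a finite set which spans $\bp^n$, and let $I$ be its homogeneous ideal. We call $X$ {\bf G-quadratic} if one can choose
\begin{enumerate}
\item a system of homogeneous coordinates on $\bp^n$, and
\item a monomial order in those coordinates,
\end{enumerate}
so that the initial ideal $\ini(I)$ is generated by quadrics. Neither choice is restricted in any way.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $s\ge n+1$. A general set of $s$ points in $\bp^n$ is G-quadratic if and only if
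\[
2s\le 5n-2\qquad\text{and}\qquad (n,s)\ne(4,9).
\]
\end{theorem}

The answer was known to be positive for $s\le 2n$ and negative for $s\ge 3n$. To our knowledge, the position of the boundary between these two ranges was open, even asymptotically. The inequality in Theorem \ref{thm:main} has a geometric meaning: for $n\geq 4$, it says that the points lie on a cone over a cubic surface scroll.

\subsection{Relevance of quadratic Gr\"obner bases}

An algebra with a Gr\"obner basis of quadrics is Koszul, and exhibiting such a basis is the most common way of proving the Koszul property. It is therefore useful to know how far the method reaches. Negative answers are difficult to obtain, since all coordinate systems and all orders must be excluded at once.

Finite sets are the basic test case, because they arise as linear sections of arithmetically Cohen--Macaulay varieties. For generic points the Koszul property is completely understood, so Theorem \ref{thm:main} measures the exact gap between the two notions.

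\subsection{Quadrics through points: what is known}

\subsubsection{The Koszul property}
Kempf \cite{Kempf} proved that at most $2n$ points of $\bp^n$ in linearly general position have a Koszul coordinate ring. Conca, Trung and Valla \cite{CTV} proved that $s$ complex points whose coordinates are algebraically independent over $\mathbb Q$ have a Koszul coordinate ring if and only if $s\le 1+n+n^2/4$.

\subsubsection{Existence of quadratic Gr\"obner bases}
Kempf's theorem was strengthened as follows.

\begin{theorem}[Conca--Rossi--Valla \cite{CRV}]\label{thm:CRV}
If $n+1\le s\le 2n$, then every set of $s$ points in linearly general position in $\bp^n$ is G-quadratic.
\end{theorem}

Closely related is Conca's theorem \cite{Conca} that a generic quadratic algebra $B$ with $\dim B_2<\dim B_1$ has a Gr\"obner basis of quadrics. For an Artinian reduction of $s$ general points, this inequality again reads $s\le 2n$.

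\subsubsection{Obstructions}
Eisenbud, Reeves and Totaro \cite{ERT} showed that an ideal with a quadratic initial ideal contains quadrics of small rank. For a finite set, their result gives a quadric of rank at most $3$. Such quadrics form a variety of dimension $3n-1$, so $s\ge 3n$ general points are not G-quadratic.

\subsection{Approach to the problem}

There are two steps. The first improves the quadric of Eisenbud, Reeves and Totaro to a scroll.

\begin{theorem}\label{thm:scroll}
Let $X\subset\bp^n$ consist of $s\ge 2n+1$ points which are in linearly general position and impose independent conditions on quadrics. If $X$ is G-quadratic, then its ideal contains the $2\times2$ minors of a matrix of linear forms
\begin{equation}\label{eq:matrix}
\begin{pmatrix}x_0&x_1&y\\ x_1&\ell&m\end{pmatrix}
\end{equation}
in which $x_0,x_1$ are the two smallest variables and neither $\ell$ nor $y$ lies in $\Span{x_0,x_1}$.
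\end{theorem}

A parameter count then gives $2s\le 5n-2$ for general points.

The second step is an interpolation problem. We pass a cone over a cubic scroll through the points, and then find one further linear form satisfying two quadratic relations. These data produce a Gr\"obner basis, by a criterion which extends Conca's use of linear forms of square zero \cite{Conca}. When $2s=5n-2$, both the scroll and the additional linear form are subject to exactly as many conditions as there are parameters.

\subsection{Main results of this paper}

We now explain how Theorem \ref{thm:main} follows from the results of the later sections. Table \ref{table} compares it with the earlier bounds.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality $2s\le 5n-2$ is necessary by Corollary \ref{cor:upper}. It is sufficient for $n\ge5$ by Theorem \ref{thm:existence}. For $n\le4$, the inequality forces either $s\le 2n$, which is covered by Theorem \ref{thm:CRV}, or $(n,s)=(4,9)$, which is excluded by Theorem \ref{thm:nine}.
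\end{proof}

\begin{table}[ht]
\begin{tabular}{|l||c|c|c|c|c|c|c|c|c|}
\hline
$n$&2&3&4&5&6&7&8&9&10\\ \hline\hline
Lower bound $2n$ \cite{CRV}&4&6&8&10&12&14&16&18&20\\ \hline
{\bf Exact value}&\bf4&\bf6&\bf8&\bf11&\bf14&\bf16&\bf19&\bf21&\bf24\\ \hline
Upper bound $3n-1$ \cite{ERT}&5&8&11&14&17&20&23&26&29\\ \hline
Koszul bound \cite{CTV}&4&6&9&12&16&20&25&30&36\\ \hline
\end{tabular}
\vspace{.3cm}
\caption{The largest number of general points in $\bp^n$ which are G-quadratic.}
\label{table}
\end{table}

\subsection{Organization of the paper}
Section \ref{sec:scroll} proves Theorem \ref{thm:scroll} and the upper bound. Section \ref{sec:criterion} gives the criterion for a quadratic Gr\"obner basis, and Section \ref{sec:existence} verifies it for general points when $n\ge5$. Section \ref{sec:nine} treats nine points in $\bp^4$. Section \ref{sec:questions} lists some open problems.

\subsection{Notation and conventions}
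The ground field $k$ is algebraically closed of characteristic zero. Angle brackets denote linear spans. We write $S=k[x_0,\dots,x_n]$ and $R=S/I$.

Once a monomial order is given, we put $J=\ini(I)$. A monomial is {\bf standard} if it does not lie in $J$. The {\bf normal form} of a polynomial is the unique combination of standard monomials congruent to it modulo $I$. The normal form of a monomial of $J$ involves only smaller monomials. If $J$ is generated by quadrics, then a monomial is standard exactly when all of its quadratic divisors are.

\section{From Gr\"obner bases to scrolls}\label{sec:scroll}

Let $X$ satisfy the hypotheses of Theorem \ref{thm:scroll}. Fix coordinates $x_0<x_1<\dots<x_n$ and a monomial order for which $J$ is generated by quadrics. Two hyperplanes contain at most $2n$ of the points, so $I$ contains no nonzero product of two linear forms.

\subsection{The two smallest variables}
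The first two parts of the next lemma recover the quadric of \cite{ERT}.

\begin{lemma}\label{lem:first}
\leavevmode
\begin{enumerate}
\item Every quadratic monomial smaller than $x_1^2$ is divisible by $x_0$ and is standard.
\item There is a linear form $\ell\notin\Span{x_0,x_1}$ such that $x_1^2-x_0\ell\in I$ and all monomials of $x_0\ell$ are smaller than $x_1^2$.
\item There is a variable $c\ge x_2$ with $x_1c\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
A quadratic monomial not divisible by $x_0$ is at least $x_1^2$. Thus a quadric with leading monomial smaller than $x_1^2$ is divisible by $x_0$, and cannot lie in $I$. This proves (1).

If $x_1^2$ were standard, then every monomial in $x_0$ and $x_1$ would be standard, contradicting $\dim R=1$. So $x_1^2$ has a normal form $x_0\ell$. Binary quadrics are reducible, and hence $\ell\notin\Span{x_0,x_1}$. This proves (2).

If (3) failed, the standard monomials would be exactly the monomials $\mu$ and $x_1\mu$, where $\mu$ is standard and not divisible by $x_1$. The Hilbert series of $R$ would then be $1+t$ times that of $S/(J,x_1)$, and as a rational function it would vanish at $t=-1$. But this series is
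\[
\frac{1+nt+(s-n-1)t^2}{1-t},
\]
and its value at $t=-1$ is $(s-2n)/2\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:scroll}}

The normal form of $x_1c$ need not lie in the ideal $(x_0,x_1)$, so Lemma \ref{lem:first}(3) does not directly give a third column for \eqref{eq:matrix}. We find that column by reducing the two missing minors simultaneously.

\begin{proof}
For a pair of linear forms $(\alpha,\beta)$, put
\[
P=x_0\alpha+x_1\beta,\qquad Q=x_1\alpha+\ell\beta,
\]
and let $p,q$ be the normal forms of $P,Q$. Both $x_1P-x_0Q$ and $x_1Q-\ell P$ are multiples of $x_1^2-x_0\ell$. Hence
\begin{equation}\label{eq:two}
x_1p-x_0q\in I,\qquad x_1q-\ell p\in I.
\end{equation}
Let $\omega(\alpha,\beta)$ be the largest monomial occurring in $x_1p$ or in $x_0q$. If $p=q=0$, we regard $\omega$ as smaller than every monomial.

For a variable $v$, call $(v,0)$ an \emph{elementary pair of level} $x_0x_1v$, and call $(0,v)$ an \emph{elementary pair of level} $x_1^2v$. By Lemma \ref{lem:first}(2), all monomials of $x_0\ell v$ are smaller than $x_1^2v$. So the value of $\omega$ on an elementary pair is at most its level. The inequality is strict for the following pairs, where $c\ge x_2$ is a variable:
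\[
(0,c)\ \text{ with } x_1c\in J,\qquad\qquad (c,0)\ \text{ with } x_0c,\ x_1c\in J.
\]
This list is nonempty by Lemma \ref{lem:first}(3). Choose a member $\epsilon$ of least level, and call that level $\Omega$.

Consider all pairs obtained by adding to $\epsilon$ a linear combination of elementary pairs of level smaller than $\Omega$. Among them, choose $(\alpha,\beta)$ with $\omega=\omega(\alpha,\beta)$ as small as possible. Then $\omega<\Omega$, so for every variable $c\ge x_2$ we have
\begin{equation}\label{eq:min}
x_1c\in J\ \Longrightarrow\ \omega<x_1^2c,\qquad\qquad
x_0c,\ x_1c\in J\ \Longrightarrow\ \omega<x_0x_1c .
\end{equation}

We claim that $p=q=0$. Suppose not, and let $\mu,\nu$ be the leading monomials of $p,q$, with the same convention for the zero polynomial. In each of three cases we reach a contradiction, usually by subtracting a multiple of an elementary pair of level $\omega$ so as to decrease $\omega$.

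\smallskip
\emph{Case 1: $\omega=x_1\mu>x_0\nu$.}
By \eqref{eq:two}, we have $x_1\mu\in J$. Since $\mu$ is standard, we can write $\mu=vc$ for variables $v,c$ with $x_1c\in J$.

If $c=x_1$, subtract a multiple of $(0,v)$ to remove $\mu$ from $p$. This changes $x_0q$ only by monomials smaller than $x_1^2v=\omega$.

If $c\ge x_2$, then \eqref{eq:min} gives $v=x_0$. Subtract a multiple of $(c,0)$ to remove $\mu$ from $p$. Since $x_1c\in J$, this changes $x_0q$ only by monomials smaller than $x_0x_1c=\omega$.

\smallskip
\emph{Case 2: $\omega=x_1\mu=x_0\nu$.}
Here $\mu=x_0v$ and $\nu=x_1v$ for a variable $v$. All quadratic divisors of $\omega=x_0x_1v$ are standard, so $\omega$ is standard. By \eqref{eq:two}, the leading coefficients of $p$ and $q$ must agree. Subtracting a multiple of $(v,0)$ removes both leading terms.

\smallskip
\emph{Case 3: $\omega=x_0\nu>x_1\mu$.}
The first relation in \eqref{eq:two} gives $x_0\nu\in J$. All monomials of $x_0\ell p$ are smaller than $x_1\omega=x_0x_1\nu$, so $x_1\nu$ is the leading monomial of $x_1q-\ell p$. Thus $x_1\nu\in J$ as well, and $\nu=vc$ for variables $v,c$ with $x_1c\in J$.

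If $c=x_1$, then $x_0v\in J$, because $x_0x_1v\in J$ while $x_0x_1$ and $x_1v$ are standard. Subtract a multiple of $(v,0)$ to remove $\nu$ from $q$. This changes $x_1p$ only by monomials smaller than $x_0x_1v=\omega$.

If $c\ge x_2$, then \eqref{eq:min} gives $x_0v<x_1^2$, so $x_0v$ is standard by Lemma \ref{lem:first}(1). Since $x_0vc\in J$ and $vc$ is standard, we get $x_0c\in J$. The second implication of \eqref{eq:min} now gives $v=x_0$. Then $\nu=x_0c\in J$, which is absurd.

\smallskip
This proves the claim, so $P,Q\in I$. Put $y=\beta$ and $m=-\alpha$. Up to sign, the minors of \eqref{eq:matrix} are $x_1^2-x_0\ell$, $P$ and $Q$.

It remains to check that $\beta\notin\Span{x_0,x_1}$. If $\epsilon=(0,c)$, this holds because $c$ occurs in $\beta$. Suppose that $\epsilon=(c,0)$, so that $c$ occurs in $\alpha$, and that $\beta=b_0x_0+b_1x_1$. Then
\[
x_0(\alpha+b_0x_1+b_1\ell)=P-b_1(x_1^2-x_0\ell)\in I,
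\]
and hence $\alpha=-b_0x_1-b_1\ell$. So $c$ occurs in $\ell$, and $x_0c$ is standard by Lemma \ref{lem:first}. This contradicts the choice of $\epsilon$.
\end{proof}

\subsection{Counting scrolls}

\begin{corollary}\label{cor:upper}
If $n\ge 2$ and $2s>5n-2$, then $s$ general points in $\bp^n$ are not G-quadratic.
\end{corollary}

\begin{proof}
Note that $s\ge 2n+1$. We may assume that the points lie on a quadric. They then impose independent conditions on quadrics, so Theorem \ref{thm:scroll} applies.

Let $\cM$ be the variety of matrices $(\Sigma\,|\,w)$ of linear forms, where $\Sigma$ is a symmetric $2\times2$ matrix whose three entries are independent, and $w$ is a column outside the $k$-span of the columns of $\Sigma$. It has dimension $5(n+1)$, and it contains the matrices given by Theorem \ref{thm:scroll}.

The minors of any member of $\cM$ define a locus of dimension at most $n-2$. Indeed, write it as in \eqref{eq:matrix}. The minor $x_0\ell-x_1^2$ is irreducible. If $x_0m-x_1y=\kappa(x_0\ell-x_1^2)$ for a scalar $\kappa$, then $(y,m)=\kappa(x_1,\ell)+\kappa'(x_0,x_1)$ for a scalar $\kappa'$, which is excluded.

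This locus is unchanged by the $7$-dimensional group of transformations
\[
(\Sigma\,|\,w)\longmapsto\bigl(g\Sigma g^{T}\,|\,g(tw+\Sigma b)\bigr),\qquad g\in \mathrm{GL}_2,\quad t\in k^\times,\quad b\in k^2 .
\]
Stabilizers are finite: $g\Sigma g^T=\Sigma$ forces $g=\pm1$, and then $t=\pm1$ and $b=0$. So the $s$-tuples of points which lie on one of these loci form a set of dimension at most
\[
5(n+1)+s(n-2)-7 .
\]
This is smaller than $sn$ when $2s>5n-2$.
\end{proof}

\section{Interlude: A criterion for quadratic Gr\"obner bases}\label{sec:criterion}

\begin{proposition}\label{prop:criterion}
Let $X$ be a finite set spanning $\bp^n$. Suppose there are independent linear forms $x_0,x_1,a,y$ with the following properties, where $B=R/(x_0,x_1)$:
\begin{enumerate}
\item $x_1^2$ and $x_1y$ lie in $x_0R_1$;
\item $a^2=0$ and $y^2=ay$ in $B$;
\item multiplication by any nonzero element of $\Span{a,y}$ maps $B_1$ onto $B_2$.
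\end{enumerate}
Then $X$ is G-quadratic, and so is every subset of $X$ which spans $\bp^n$.
\end{proposition}

\begin{proof}
The hypotheses pass to spanning subsets, so it suffices to treat $X$.

We first extend $a,y$ to a basis $a,y,v_1,\dots,v_{n-3}$ of $B_1$ such that
\begin{equation}\label{eq:flag}
av_j\in y\Span{a,y,v_1,\dots,v_{j-1}}\qquad\text{for all } j.
\end{equation}
Suppose that $F=\Span{a,y,v_1,\dots,v_{j-1}}$ has been constructed and that $F\ne B_1$. Then $aF\subset yF$, so $a$ and $y$ induce maps $\bar a,\bar y\colon B_1/F\to B_2/yF$. By (3), all nontrivial linear combinations of these maps are surjective. If $\bar a$ were injective it would be bijective, and the polynomial $\det(t\bar a+\bar y)$ would have a root, a contradiction. So we may take for $v_j$ a lift of a nonzero element of $\ker\bar a$.

Lift the $v_j$ to linear forms, and use $x_0,x_1,a,y,v_1,\dots,v_{n-3}$ as coordinates. Compare two monomials by applying the following tests in turn. The larger monomial is the one with larger total degree; then with smaller exponent of $x_0$; then with smaller exponent of $x_1$; then with larger total degree in the $v_j$. Break the remaining ties lexicographically, with $v_{n-3}>\dots>v_1>y>a$. This is a monomial order.

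Let $J'$ be the ideal generated by the quadratic monomials of $J$. It contains $x_1^2$ and $x_1y$ by (1). It contains $a^2$ and $y^2$ by (2), and every $av_j$ by \eqref{eq:flag}. It contains every $v_iv_j$ because $B_2=yB_1$. In other words,
\[
J'\supset (x_1,y)^2+(a,v_1,\dots,v_{n-3})^2 .
\]
So $J'$ contains every cubic monomial not divisible by $x_0$. For $d\geq 2$, a monomial of degree $d$ outside $J'$ is therefore $x_0^{d-2}$ times a standard quadratic monomial. Since the Hilbert function of a finite set is nondecreasing,
\[
\dim (S/J')_d\le\dim R_2\le\dim R_d=\dim(S/J)_d .
\]
As $J'\subset J$, we conclude that $J'=J$.
\end{proof}

\section{Points in $\bp^n$ for $n\ge5$}\label{sec:existence}

\subsection{Results}
The goal of this section is:

\begin{theorem}\label{thm:existence}
If $n\ge5$ and $n+1\le s\le (5n-2)/2$, then $s$ general points in $\bp^n$ are G-quadratic.
\end{theorem}

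We will verify the hypotheses of Proposition \ref{prop:criterion}, so we may and do assume that
\[
s=\lfloor(5n-2)/2\rfloor .
\]

Let $A=k^s$, with componentwise multiplication. After choosing homogeneous coordinate vectors for the points of $X$, we identify $R_1$ with an $(n+1)$-dimensional subspace $V\subset A$, and $R_2$ with the span of the products of pairs of elements of $V$. General sets of points correspond to general subspaces. Multiplying $V$ by a unit of $A$ does not change $X$.

For $n\ge4$, let $\cF\subset A^{n-2}$ be the open set of tuples $(x,y,v_1,\dots,v_{n-4})$ for which
\begin{equation}\label{eq:V}
V=\Span{1,\,x,\,x^2,\,y,\,xy,\,v_1,\dots,v_{n-4}}
\end{equation}
has dimension $n+1$. This irreducible variety parameterizes points on a cone over the cubic scroll.

\begin{proof}[Proof of Theorem \ref{thm:existence}, assuming Propositions \ref{prop:interpolation} and \ref{prop:generic}]
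By Proposition \ref{prop:interpolation}, a general set of $s$ points comes from a general member of $\cF$. By Proposition \ref{prop:generic}, it satisfies the hypotheses of Proposition \ref{prop:criterion}.
\end{proof}

\subsection{Interpolating the scroll}

We use the fact that nine general points of $\bp^4$ lie on a smooth cubic surface scroll. This is a special case of interpolation for varieties of minimal degree \cite[Theorem 1.1]{Landesman}; for surface scrolls see also \cite{Coskun}. To pass to cones we use the tangent space criterion for interpolation, a general form of which can be found in \cite[Appendix A]{LP}.

\begin{proposition}\label{prop:interpolation}
For $n\ge4$, the map $A^\times\times\cF\to\Gr(n+1,A)$ sending $(u,x,y,v_1,\dots,v_{n-4})$ to $uV$ is dominant.
\end{proposition}

\begin{proof}
At a point with $u=1$, the first order variations of $(u,ux,ux^2,uy,uxy)$ form the kernel of the surjection $\rho\colon A^5\to A^2$ given by
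\[
\rho(\xi_0,\xi_1,\xi_2,\eta_0,\eta_1)=\bigl(\xi_2-2x\xi_1+x^2\xi_0,\ \ \eta_1-x\eta_0-y\xi_1+xy\xi_0\bigr).
\]
The $v_i$ vary freely. Hence the differential is surjective if and only if $\rho(V^{\oplus5})=A^2$, and it suffices to find one member of $\cF$ with this property.

For $n=4$ we have $s=9$. The smooth cubic scroll is the closure of the image of $(x,y)\mapsto[1:x:x^2:y:xy]$, so the map is dominant by the fact quoted above. By generic smoothness and equivariance under $A^\times$, there are $x,y\in A_0=k^9$ with the required property.

In general, write $n=4+2p+q$ with $q\in\{0,1\}$, so that $s=9+5p+2q$. Decompose $A$ as the product of $A_0$ with $p$ factors $A_j$ of dimension $5$ and $q$ factors $A_j$ of dimension $2$. On $A_0$, choose $x,y$ as above. On each of the other factors, we will choose $x,y$ and a subspace $V_j\subset A_j$, of dimension $2$ or $1$ respectively, such that $\rho(V_j^{\oplus5})=A_j^2$. Since $\rho$ acts factor by factor, the subspace
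\[
V=\Span{1,x,x^2,y,xy}\oplus\bigoplus_{j\ge1}V_j
\]
will then have the required property.

On a factor of dimension $2$, take $V_j=\Span1$, $x\notin\Span1$ and $y=0$.

On a factor of dimension $5$, identify $A_j$ with $k[t]/(t^5-1)$, and take $x=t$, $y=t^3$ and $V_j=\Span{1,t^2}$. By dimensions, it is enough to show that $\rho$ is injective on $V_j^{\oplus5}$. The equation $\xi_2-2t\xi_1+t^2\xi_0=0$ forces $\xi_1=0$, $\xi_0\in k$ and $\xi_2=-\xi_0t^2$. The second equation becomes $\eta_1-t\eta_0+\xi_0t^4=0$, and it forces $\xi_0=\eta_0=\eta_1=0$.
\end{proof}

\subsection{Finding the fourth linear form}

For $V$ as in \eqref{eq:V}, put
\[
W=V+xV,\qquad C=A/W .
\]
The space $W$ is spanned by $1,x,x^2,x^3,y,xy,x^2y$ and the elements $v_i,xv_i$. So $\dim W\le 2n-1$. Let $\cF^\circ\subset\cF$ be the open set where equality holds. We first construct a special configuration, which we will then deform.

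\begin{lemma}\label{lem:example}
For $n\ge5$, there are a member of $\cF^\circ$ and an element $a\in V$ such that:
\begin{enumerate}
\item[(a)] $1,x,a,y$ are independent, and $a^2$ and $y(y-a)$ lie in $W$;
\item[(b)] multiplication by any nonzero element of $\Span{a,y}$ maps $V$ onto $C$;
\item[(c)] the following map is surjective:
\[
V\oplus k\longrightarrow C\oplus C,\qquad(\zeta,\tau)\longmapsto(2a\zeta-\tau xa^2,\ \tau xy^2-y\zeta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We take $y$ invertible and put
\[
b=y^{-1},\qquad a=y-b,\qquad z=y^2+b^2 .
\]
Then $a^2=z-2$ and $y(y-a)=1$. In each construction below, $b$ is one of the $v_i$ and $z\in W$, so (a) holds.

\smallskip
\emph{The case $n=6$, $s=14$.}
Let $(x,y)$ be the coordinates of $14$ general points of $k\times k^\times$, and put $V=\Span{1,x,x^2,y,xy,b,z}$. Then $W$ is spanned by the eleven functions
\[
1,\ x,\ x^2,\ x^3,\ y,\ xy,\ x^2y,\ b,\ xb,\ z,\ xz .
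\]
Together with any one of the triples
\begin{equation}\label{eq:triples}
\{y^2,\ x^2b,\ xy^2\},\qquad\{y^2,\ xy^2,\ y^3\},\qquad\{y^2,\ x^2b,\ b^3\},
\end{equation}
these are $14$ independent Laurent polynomials, and they remain independent on $14$ general points. Thus $\dim W=11$, and each triple is a basis of $C$. Modulo $W$ we have the following products:
\begin{equation}\label{eq:products}
\begin{array}{c|ccccc}
 &y&b&x^2&xy&z\\ \hline
y&y^2&0&0&xy^2&y^3\\
b&0&-y^2&x^2b&0&b^3
\end{array}
\end{equation}
The image of multiplication by a nonzero element $\kappa y+\kappa'b$ contains the first triple if $\kappa\kappa'\ne0$, the second if $\kappa'=0$, and the third if $\kappa=0$. This proves (b).

In particular, the second component of the map in (c) is surjective. Its kernel contains $(b,0)$, $(x^2,0)$ and $(xy,1)$. The first component sends these to $2y^2$, $-2x^2b$ and $2xy^2$, which span $C$. This proves (c).

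\smallskip
\emph{The case $n=5$, $s=11$.}
Take $11$ general points of the curve $x^3=y^2+y^{-2}$, and put $V=\Span{1,x,x^2,y,xy,b}$. The curve is irreducible because $y^2+y^{-2}$ is not a cube in $k(y)$. Its function field has basis $b,1,y,y^2$ over $k(x)$.

Now $W$ is spanned by the first nine of the eleven functions above, and it contains $z=x^3$. As before, $\dim W=9$, and each of $\{y^2,x^2b\}$ and $\{y^2,xy^2\}$ is a basis of $C$. The first four columns of \eqref{eq:products} give (b). The elements $(b,0)$ and $(x^2,0)$ give (c).

\smallskip
\emph{The case $n\ge7$.}
Write $n=6+2p+q$ with $q\in\{0,1\}$, so that $s=14+5p+2q$. Take $s$ general points of $k\times k^\times$. Decompose $A$ as the product of $A_0=k^{14}$ with $p$ factors $A_j$ of dimension $5$ and $q$ factors $A_j$ of dimension $2$. Let $V_j\subset A_j$ be $\Span{1,x^2}$ or $\Span1$ respectively, and put
\[
V=\Span{1,x,x^2,y,xy,b,z}\oplus\bigoplus_{j\ge1}V_j,\qquad C_j=A_j/(V_j+xV_j).
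\]
Then $\dim W=11+4p+2q=2n-1$. The space $C$ contains $\bigoplus_{j\geq 1} C_j$, and dividing $V$ and $C$ by $\bigoplus V_j$ and $\bigoplus C_j$ recovers the case $n=6$. So (b) and (c) follow once we know that each map
\[
V_j\longrightarrow C_j\oplus C_j,\qquad\zeta\longmapsto(y\zeta,b\zeta)
\]
is surjective.

On a factor of dimension $2$ we have $C_j=0$. On a factor of dimension $5$, write $x(i),y(i)$ for the coordinates of the five points. The space $C_j$ is one dimensional. Its dual is spanned by the functional $\lambda(f)=\sum\lambda_if(i)$ annihilating $1,x,x^2,x^3$. The $\lambda_i$ are nonzero and depend only on $x$. The determinant of our map is
\[
\lambda(y)\lambda(x^2b)-\lambda(x^2y)\lambda(b)=\sum_{i,i'}\lambda_i\lambda_{i'}\bigl(x(i')^2-x(i)^2\bigr)\frac{y(i)}{y(i')},
\]
which is nonzero for general $x$ and $y$.
\end{proof}

\begin{proposition}\label{prop:generic}
For $n\ge5$, the set of points given by a general member of $\cF$ satisfies the hypotheses of Proposition \ref{prop:criterion}.
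\end{proposition}

\begin{proof}
The spaces $V$ and $C$ form vector bundles over $\cF^\circ$. Consider the variety of triples consisting of a member of $\cF^\circ$, an element $a\in V$, and a scalar $\tau$ such that $1+\tau x$ is a unit of $A$. Let $Z$ be the subscheme defined by the following equations in $C$:
\begin{equation}\label{eq:Z}
\frac{a^2}{1+\tau x}=0,\qquad y\bigl((1+\tau x)y-a\bigr)=0 .
\end{equation}
By Lemma \ref{lem:example}(a), the configuration of that lemma gives a point of $Z$ with $\tau=0$. The derivative of \eqref{eq:Z} with respect to $(a,\tau)$ at this point is the map in (c). Hence $Z\to\cF^\circ$ is smooth there, and every neighborhood of the point dominates $\cF^\circ$.

At any point of $Z$, define elements of $V$ by
\[
x_0=(1+\tau x)^2,\qquad x_1=x(1+\tau x),\qquad y'=(1+\tau x)y .
\]
They satisfy
\[
x_1^2=x_0\cdot x^2,\qquad x_1y'=x_0\cdot xy,\qquad x_0V+x_1V=(1+\tau x)W .
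\]
Together with \eqref{eq:Z}, this shows that $x_0,x_1,a,y'$ satisfy conditions (1) and (2) of Proposition \ref{prop:criterion}.

Independence of these four elements is an open condition on $Z$. Because $\bp^1$ is proper, so is the condition that
\[
(\kappa a+\kappa'y')V+(1+\tau x)W=A\qquad\text{for all }[\kappa:\kappa']\in\bp^1,
\]
which implies (3). Both hold at our chosen point, by (a) and (b).
\end{proof}

\begin{remark}
The parameter $\tau$ selects a ruling of the scroll. When $n$ is even we have $\dim C=n/2$, so \eqref{eq:Z} consists of $n$ equations. Modulo $\Span{x_0,x_1}$, the form $a$ supplies only $n-1$ unknowns, and the choice of ruling supplies the last one.
\end{remark}

\section{Nine points in $\bp^4$}\label{sec:nine}

\begin{theorem}\label{thm:nine}
Nine general points in $\bp^4$ are not G-quadratic.
\end{theorem}

Suppose for the rest of the section that they are, and keep the notation of Section \ref{sec:scroll}. Since $2s=5n-2$, the count in Corollary \ref{cor:upper} shows that the five entries of \eqref{eq:matrix} are independent. So its minors define a smooth cubic scroll $Y\supset X$.

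Smooth cubic scrolls form an irreducible family of dimension $18$. Thus scrolls with nine marked points form an irreducible variety of dimension $36=\dim(\bp^4)^9$, and we may assume that the pair $(Y,X)$ is general.

The plane $\Pi=\{x_0=x_1=0\}$ meets $Y$ in the directrix $\{\ell=0\}$ and a ruling $\{y=0\}$. In particular, for given $Y$, it belongs to a one parameter family. Let $K$ be the space of conics on $\Pi$ obtained by restricting $I_2$.

\subsection{The geometry of the nine points}

\begin{lemma}\label{lem:ninegeometry}
\leavevmode
\begin{enumerate}
\item If $v$ is a linear form with $x_1v\in x_0R_1$, then $v\in\Span{x_0,x_1,y}$.
\item The space $K$ contains neither $y^2$ nor $\ell^2$.
\item Let $a,b$ be independent linear forms on $\Pi$ with $a^2,ab\in K$. Then $y\notin\Span{a,b}$ and $a\notin\Span{\ell,y}$.
\item There is a second smooth cubic scroll $Y'\supset X$ such that no quadric contains $Y\cup Y'$, and $Y'\cap\Pi$ is not supported at a single point.
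\end{enumerate}
\end{lemma}

\begin{proof}
View $Y$ as the blow up of $\bp^2$ at a point $o$, embedded by the conics through $o$. Its quadric sections are the quartics singular at $o$. Those cut by quadrics in $(x_0,x_1)$ consist of $Y\cap\Pi$ and a cubic singular at $o$, and they form a vector space of dimension $7$.

(1) At most one point of $X$ lies on $\Pi$, and no cubic singular at $o$ contains eight general points. So a quadric in $I\cap(x_0,x_1)$ contains $Y$. It is therefore a combination of $x_0\ell-x_1^2$ and $x_0m-x_1y$, which gives the claim.

(2) As $\Pi$ varies, the quadric sections of $Y$ restricting to $y^2$ or $\ell^2$ form a family of dimension $1+7$. None of them contains nine general points.

(3) Suppose the conclusion fails. By (2), $a$ is proportional to neither $y$ nor $\ell$, so the pencil $a\Span{a,b}$ does not contain $\ell y$. For each $\Pi$, the pencils with $y\in\Span{a,b}$ or $a\in\Span{\ell,y}$ depend on $2$ parameters. Hence $X$ lies in the base locus of a pencil of quadric sections of $Y$ which belongs to a family of dimension at most $1+2+14=17$.

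Reducible or nonreduced quadric sections form a family of dimension $9$, the largest component consisting of a line through $o$ and a cubic through $o$. So only finitely many of them contain $X$, and our pencil has finite base locus. This contradicts $\dim Y^9=18$.

(4) Let $Y'$ be a general translate of $Y$. Then $Y\cap Y'$ consists of nine reduced points. Both scrolls are arithmetically Cohen--Macaulay, so the minimal resolution of $Y\cap Y'$ is the tensor product of their resolutions. In particular, the quadrics through $Y\cap Y'$ are the direct sum of those through $Y$ and those through $Y'$, and likewise for the linear syzygies.

The coefficients of a nonzero linear syzygy of a smooth cubic scroll are three independent linear forms cutting out a ruling. Since $Y$ and $Y'$ share no line, a syzygy with nonzero components in both summands involves at least four independent linear forms. Hence $Y$ and $Y'$ are the only smooth cubic scrolls through $Y\cap Y'$. So these intersections form an $18$-dimensional family, and we may assume that $X=Y\cap Y'$.

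A plane meeting $Y'$ at a single point is spanned by a punctual subscheme of $Y'$ of length $3$, because $Y'$ is cut out by quadrics. Such subschemes form a family of dimension $4$, whereas planes in $\bp^4$ form a family of dimension $6$. By Kleiman's transversality theorem, for general $Y'$ none of these planes lies in the one parameter family containing $\Pi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nine}}

\begin{proof}
There are nine standard monomials in each degree $d\ge2$. We use $x_2,x_3,x_4$ as coordinates on $\Pi$. Since $\dim R=1$, the monomials $x_0v$ and $v^2$ cannot both be standard for a variable $v\ne x_0$.

By Lemma \ref{lem:first}, $x_0x_2$ is standard. So $x_2^2\in J$, and hence $x_2^2\in K$. By Lemma \ref{lem:ninegeometry}(2), we have $y\notin\Span{x_0,x_1,x_2}$. Every standard quadratic monomial smaller than $x_1x_2$ or $x_0x_3$ is either divisible by $x_0$ or equal to $x_1x_2$. So Lemma \ref{lem:ninegeometry}(1) shows that $x_1x_2$ and $x_0x_3$ are standard. Consequently $x_3^2\in J$.

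The same reasoning shows that $y\in\Span{x_0,\dots,x_3}$ whenever $x_1x_3\in J$. There are four cases.

\smallskip
\emph{Case 1: $x_1x_3$ and $x_2x_3$ are standard.}
The standard monomials in $x_0,\dots,x_3$ number $7,8,8$ in degrees $2,3,4$. So those divisible by $x_4$ number $2,1,1$. If $x_0x_4$ or $x_4^2$ is standard, there are two of them in degree $3$. Otherwise there are none in degree $4$. Both are impossible.

\smallskip
\emph{Case 2: $x_1x_3,\ x_2x_3\in J$.}
Then $x_2^2,x_2x_3\in K$ and $y\in\Span{x_2,x_3}$ on $\Pi$, contrary to Lemma \ref{lem:ninegeometry}(3).

\smallskip
\emph{Case 3: $x_1x_3\in J$ and $x_2x_3$ is standard.}
Now the standard monomials divisible by $x_4$ number $3$ in each of degrees $2$ and $3$. Suppose that $x_2x_4$ is one of them. Then there are four in degree $3$ if $x_0x_4$ or $x_4^2$ is standard, and two otherwise. Thus $x_2x_4\in J$, and it follows that $x_3x_4$ is standard.

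If $\ell$ involved $x_4$, then $x_3x_4$ would be the leading monomial of $\ell y-x_1m\in I$. Hence $\Span{\ell,y}=\Span{x_2,x_3}$ on $\Pi$. The normal form of $x_2x_4$ gives $x_2(x_4-\kappa x_3)\in K$ for some scalar $\kappa$, again contrary to Lemma \ref{lem:ninegeometry}(3).

\smallskip
\emph{Case 4: $x_1x_3$ is standard and $x_2x_3\in J$.}
By Lemma \ref{lem:first}(3), we have $x_1x_4\in J$. So the six generators of $J$ form two groups with no variable in common:
\[
\{x_2^2,\ x_2x_3,\ x_3^2\}\qquad\text{and}\qquad\{x_1^2,\ x_1x_4,\ vx_4\},\quad\text{where } v\in\{x_0,x_4\}.
\]
The ideal of $Y'$ contains three independent quadrics and only $13$ independent cubics. So its three quadratic leading monomials have at least two linear syzygies, and they must form one of these groups.

The second group is impossible. Up to scaling, the only quadric in $I$ with leading monomial $x_1^2$ is $x_1^2-x_0\ell$, and it contains $Y$. For the first group, the quadrics of $Y'$ with leading monomials $x_2^2$ and $x_3^2$ vanish together on $\Pi$ only at the point $x_2=x_3=0$. This contradicts Lemma \ref{lem:ninegeometry}(4).
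\end{proof}

\section{Further Questions}\label{sec:questions}

The order used in Proposition \ref{prop:criterion} is neither lexicographic nor reverse lexicographic. Restricting the order gives a different problem, to which the upper bound of Theorem \ref{thm:main} still applies.

\begin{question}
For which $n$ and $s$ do $s$ general points in $\bp^n$ have a reverse lexicographic Gr\"obner basis of quadrics in suitable coordinates?
\end{question}

An algebra is called LG-quadratic if it is the quotient, by a regular sequence of linear forms, of an algebra with a Gr\"obner basis of quadrics. Such algebras are Koszul, but Theorem \ref{thm:scroll} does not apply to them directly.

\begin{question}
How many general points in $\bp^n$ can have an LG-quadratic coordinate ring?
\end{question}

Finally, the obstruction of \cite{ERT} is available in every dimension, whereas Lemma \ref{lem:first} uses that $X$ is finite.

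\begin{question}
Is there an analogue of Theorem \ref{thm:scroll} for arithmetically Cohen--Macaulay varieties of positive dimension, with the cubic scroll replaced by other determinantal varieties?
\end{question}

\end{document}
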